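\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\sF{\mathcal F}
\def\sN{\mathcal N}
\def\fV{\mathfrak V}
\def\sbs{\subset}
\def\stm{\setminus}
\def\obr{^{-1}}
\def\Sym{\operatorname{Sym}}
\def\Card{\operatorname{Card}}
\def\Arh{Arkhangel'ski\u\i}

\begin{document}

\title[Groups balanced in measure]
{Groups balanced in measure and a question of Arkhangel'ski\u\i}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Variety of topological groups, free topological group,
balanced group, subadditive measure, real-valued measurable cardinal}

\thanks{{\it 2020 Mathematics Subject Classification.}
Primary 22A05; secondary 03E55, 22D05, 54E35.}

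\begin{abstract}
Let $\fV$ be the variety generated by the free topological groups on
metrizable spaces. V.~V.~Uspenskij proved that the permutation group
$\Sym(E)$ lies outside $\fV$ whenever the cardinality of $E$ is
$g$-sequential, for example real-valued measurable. We give a short proof
from the definitions. It rests on one property, the existence of small
invariant neighbourhoods ``in measure'', which holds in the generators of
$\fV$, passes to products, subgroups and quotients, and fails in $\Sym(E)$.
Under the same hypothesis we also find a locally compact nilpotent group
outside $\fV$.
\end{abstract}

\maketitle

\section{Introduction}

The following question comes from A.~V.~\Arh's survey of 1981
\cite[p.~171]{A}.
\begin{quote}
(A) {\it Can every topological group be obtained from free topological groups
on metrizable spaces by forming products, subgroups and quotient groups?}
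\end{quote}

V.~V.~Uspenskij \cite[Theorem~2.13]{U} showed that the answer is no if a
$g$-sequential cardinal exists (Definition~\ref{d:measure}). The purpose of
this note is to give a simpler proof of his theorem, with the same hypothesis
and the same counterexample (Theorem~\ref{t:main}).

\begin{definition}[\cite{Mo}]
A {\it variety\/} is a class of topological groups that contains all
products, all subgroups and all topological quotient groups of its members.
\end{definition}

We write $\fV$ for the least variety containing the free topological group
$F(M)$ of every metrizable space $M$. About $F(M)$ we need only its
definition: it is generated by the subspace $M$, and each continuous map of
$M$ into a topological group extends to a continuous homomorphism of $F(M)$.
Groups are taken to be Hausdorff, although the proof of
Theorem~\ref{t:main} reads the same without this convention. The group
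$\Sym(E)$ of all permutations of a set $E$ carries the topology in which the
pointwise stabilizers of finite sets form a base at the identity.

\begin{definition}[\cite{U}]
\label{d:measure}
A function $p$ from the power set of $E$ to $[0,1]$ is a {\it subadditive
measure\/} if
\begin{enumerate}
\item $p(A)\le p(B)+p(C)$ whenever $A\sbs B\cup C$;
\item $p(A_n)\to 0$ whenever the sets $A_n$ decrease and
$\bigcap A_n=\emptyset$.
\end{enumerate}
If some such $p$ vanishes on all finite sets and satisfies $p(E)=1$, the
cardinal $\Card(E)$ is called {\it $g$-sequential}.
\end{definition}

Condition~1 combines subadditivity with monotonicity. In \cite{U} the latter
is stated just after the definition and used throughout; we treat it as an
axiom. (The description in \cite[Proposition~2.3]{U} by sequentially
continuous seminorms $q$ on $2^E$ gives the same cardinals: put
$p(A)=\sup_{B\sbs A}q(B)$.) A $\sigma$-additive probability measure defined on
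all subsets of $E$ satisfies 1 and~2, so every real-valued measurable
cardinal is $g$-sequential.

The proof in \cite{U}, the only earlier one known to us, begins with a
refinement of an arbitrary topology, the $g$-modification, built from all
families of open sets and all subadditive measures. A related construction is
due to A.~Dow and S.~Watson \cite{DW}. The refinement is shown to respect
continuous maps, subspaces, finite products and group operations, and the
spaces it leaves unchanged, called $g$-stable, are shown to be closed under
quotients. However, $g$-stability is lost in large products. One therefore
passes to suprema of $g$-stable, possibly non-Hausdorff, group topologies. To
see that these give a variety, one proves that taking quotients commutes with
directed suprema in the lattice of group topologies. A further argument then
excludes $\Sym(E)$ from this larger class.

Our observation is that it suffices to consider families consisting of
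{\it conjugates of a single neighbourhood of the identity}. A basic
neighbourhood in a product restricts finitely many coordinates, and its
conjugates restrict the same ones. So the resulting property
(Definition~\ref{d:balanced}) survives arbitrary products and defines a
variety by itself. The theory of the $g$-modification, the suprema of
topologies and the lattice argument are no longer needed.

No result of \cite{U} is used, but several ideas are taken from there. Our
sets $W(U,a,\e)$ are special cases of Uspenskij's basic sets. The treatment of
convergent sequences in Proposition~\ref{p:free} follows
\cite[Proposition~2.4]{U}, and the appeal to the universal property that ends
it goes back to \cite{MNPS}. The set of permutations in
Proposition~\ref{p:sym} and the conjugacy of point stabilizers both occur in
\cite[Proposition~2.12]{U}. Proposition~\ref{p:variety} imitates the familiar
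proof that balanced groups form a variety.

Section~2 contains the whole proof of Theorem~\ref{t:main}. In Section~3 we
apply the same property to a locally compact group (Theorem~\ref{t:lc}).

\section{The variety $\fV$ does not contain $\Sym(E)$}

Fix a set $E$ and a subadditive measure $p$ on $E$ which vanishes on finite
sets and satisfies $p(E)=1$. For a topological group $G$ let $\sN(G)$ be the
filter of neighbourhoods of the identity $e$. Given $U\in\sN(G)$, a family
$a=(a_x)_{x\in E}\in G^E$ and $\e>0$, put
$$
W(U,a,\e)=\bigl\{g\in G:\
p(\{x\in E: a_x\obr g a_x\notin U\})<\e\bigr\}.
$$

\begin{definition}
\label{d:balanced}
The group $G$ is {\it $p$-balanced\/} if all the sets $W(U,a,\e)$ belong to
$\sN(G)$.
\end{definition}

Recall that $G$ is {\it balanced}, or SIN, if all conjugates of an element
close to $e$ are close to $e$. Here we allow an exceptional set of conjugates
of small measure, which may depend on the element.

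\begin{proposition}
\label{p:variety}
The $p$-balanced groups form a variety.
\end{proposition}

\begin{proof}
If $f:G\to H$ is a continuous homomorphism, $V\in\sN(H)$ and $a\in G^E$, then
directly from the definition
\begin{equation}
\label{eq:pullback}
W(f\obr(V),a,\e)=f\obr\bigl(W(V,f\circ a,\e)\bigr).
\end{equation}

Suppose $G$ is $p$-balanced and $f$ is open and onto. Any $b\in H^E$ can be
written as $f\circ a$. By \eqref{eq:pullback}, $W(V,b,\e)$ is the image under
$f$ of a member of $\sN(G)$, so it belongs to $\sN(H)$. This settles
quotients.

Now let $G$ be a subgroup of a product of $p$-balanced groups $H_i$, with
projections $f_i:G\to H_i$. Any $U\in\sN(G)$ contains a set
$\bigcap_{i\in J}f_i\obr(V_i)$, where $J$ is finite and $V_i\in\sN(H_i)$.
Subadditivity of $p$ gives
$$
W(U,a,\e)\supset\bigcap_{i\in J}W(f_i\obr(V_i),a,\e/|J|),
$$
and the right side belongs to $\sN(G)$ by \eqref{eq:pullback}. This settles
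subgroups and products.
\end{proof}

\begin{proposition}
\label{p:free}
If $M$ is metrizable, the group $G=F(M)$ is $p$-balanced.
\end{proposition}

\begin{proof}
Let $\sF$ be the filter generated by the sets $W(U,a,\e)$, all of which
contain $e$. If $V\in\sN(G)$, $V\obr V\sbs U$ and $h\in G$, then
\begin{gather*}
W(V,a,\e/2)\obr\,W(V,a,\e/2)\sbs W(U,a,\e),\\
h\,W(U,a,\e)\,h\obr=W(U,(ha_x)_{x\in E},\e),
\end{gather*}
the first by subadditivity of $p$ and the second by definition. Thus $\sF$ is
invariant under conjugation, and each of its members contains $W\obr W$ for
some $W\in\sF$. These are the usual axioms for the neighbourhood filter of $e$
in a group topology \cite[Ch.~III, \S1.2]{B}. Let $G'$ be $G$ with this
topology. It is finer than the original one, hence Hausdorff, because
$W(U,a,1)=U$ when all $a_x=e$.

Let $g_n\to e$ in $G$, and fix $U$, $a$ and $\e$. For each $x$ we have
$a_x\obr g_na_x\to e$, so the decreasing sets
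$$
A_n=\{x\in E: a_x\obr g_ka_x\notin U\text{ for some }k\ge n\}
$$
have empty intersection. For large $n$ we get $p(A_n)<\e$, and hence
$g_n\in W(U,a,\e)$. Thus $g_n\to e$ in $G'$.

By translation, the identity map $G\to G'$ is sequentially continuous. Its
restriction to the metrizable space $M$ is therefore continuous, and extends
to a continuous homomorphism $G\to G'$. Since $M$ generates $G$, this
extension is the identity map. So $\sF\sbs\sN(G)$, as required.
\end{proof}

\begin{proposition}
\label{p:sym}
The group $\Sym(E)$ is not $p$-balanced.
\end{proposition}

\begin{proof}
Let $U$ be the stabilizer of a point $o\in E$, and for $x\in E$ choose a
permutation $a_x$ with $a_x(o)=x$. Then $a_x\obr ga_x\in U$ means $g(x)=x$, so
$$
W(U,a,1)=\bigl\{g: p(\{x: g(x)\ne x\})<1\bigr\}.
$$
Every neighbourhood of $e$ contains the pointwise stabilizer of a finite set
$S$. Since $E\stm S$ is infinite, this stabilizer contains a permutation $g$
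that moves every point of $E\stm S$. But $p(E\stm S)\ge p(E)-p(S)=1$, so
$g\notin W(U,a,1)$. Hence $W(U,a,1)$ is not a neighbourhood of $e$.
\end{proof}

\begin{theorem}[Uspenskij]
\label{t:main}
If $\Card(E)$ is $g$-sequential, then $\Sym(E)\notin\fV$. Consequently, if a
$g$-sequential cardinal exists, $\fV$ is not the class of all topological
groups.
\end{theorem}

\begin{proof}
Choose $p$ as above. Every group in $\fV$ is $p$-balanced by
Propositions~\ref{p:variety} and~\ref{p:free}, while $\Sym(E)$ is not, by
Proposition~\ref{p:sym}.
\end{proof}

\section{A locally compact group outside $\fV$}

All Abelian groups and all compact groups belong to $\fV$. Indeed, they are
balanced, and every balanced group embeds in a product of metrizable groups
(a special case of the theorem of Kats \cite{K}). A metrizable group $H$ is in
turn a retract, and so a quotient, of $F(H)$. The next result shows that
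``Abelian'' cannot be weakened to ``nilpotent of class~2'', nor ``compact'' to
``locally compact''.

\begin{theorem}
\label{t:lc}
If a $g$-sequential cardinal exists, then some locally compact group of
nilpotency class~$2$ does not belong to $\fV$.
\end{theorem}

\begin{proof}
Let $E$ and $p$ be as in Section~2. Let $K$ be the compact group $\Z_2^E$, and
let $L$ be the group of finitely supported functions $E\to\Z_2$, with the
discrete topology. The pairing $\langle s,f\rangle=\sum_x s(x)f(x)$ is
bilinear and continuous on $L\times K$. So the Heisenberg multiplication
$$
(f,s,t)(f',s',t')=(f+f',\ s+s',\ t+t'+\langle s,f'\rangle)
$$
makes $G=K\times L\times\Z_2$ a locally compact group of nilpotency class~2.

Take $U=K\times\{0\}\times\{0\}$ and $a_x=(0,\delta_x,0)$, where $\delta_x$ is
the indicator of $\{x\}$. Then
$$
a_x\obr(f,0,0)\,a_x=(f,0,f(x)),
$$
which lies in $U$ exactly when $f(x)=0$. Every neighbourhood of the identity
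contains an element $(f,0,0)$ with $f=1$ outside a finite set, and such an
element is not in $W(U,a,1)$. Thus $G$ is not $p$-balanced, and $G\notin\fV$
by Propositions~\ref{p:variety} and~\ref{p:free}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A}
A.~V.~\Arh, {\it Classes of topological groups},
Russian Math. Surveys {\bf 36} (1981), no.~3, 151--174.

\bibitem{B}
N.~Bourbaki, {\it General Topology, Chapters 1--4}, Springer, Berlin, 1989.

\bibitem{DW}
A.~Dow and S.~Watson, {\it A subcategory of TOP},
Trans. Amer. Math. Soc. {\bf 337} (1993), 825--837.

\bibitem{K}
G.~I.~Kats, {\it Isomorphic mapping of topological groups into a direct
product of groups satisfying the first countability axiom} (Russian),
Uspekhi Mat. Nauk {\bf 8} (1953), no.~6, 107--113.

\bibitem{Mo}
S.~A.~Morris, {\it Varieties of topological groups},
Bull. Austral. Math. Soc. {\bf 1} (1969), 145--160.

\bibitem{MNPS}
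S.~Morris, P.~Nickolas, V.~Pestov and S.~Svetlichny, unpublished manuscript,
as reported in \cite[Sections~1 and~4]{U}.

\bibitem{U}
V.~V.~Uspenskij, {\it Real-valued measurable cardinals and sequentially
continuous homomorphisms}, arXiv:2108.09839 (2021).

\end{thebibliography}

\end{document}
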